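\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\providecommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Exact Level Correlations for the Poisson to Wigner-Dyson Crossover with Arbitrary Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete local level statistics of a Hamiltonian with independent site energies when the hopping amplitudes are of the order of the mean level spacing. The hopping matrix is otherwise arbitrary: real or complex, fixed or random, with any pattern of means, variances and correlations. The generating functional of all level correlations, which also yields the spacing distribution, is proved to be a convergent series of positive terms built from matrices of finite size. The series decides when the crossover reduces to the one-parameter Brownian ensemble. For centred Gaussian hopping it does so if and only if the variance profile is asymptotically flat. For independent, identically and symmetrically distributed hopping, the two-level function determines the entire hopping distribution. The crossover therefore has infinitely many independent parameters.
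\end{abstract}

\maketitle

The competition between disorder and hopping decides whether the levels of a one-electron Hamiltonian ignore or repel each other \cite{and}. Between these limits lies a family of intermediate statistics, and a basic question is how many parameters are needed to label it. This paper answers the question, by an exact calculation, for Hamiltonians whose hopping amplitudes are comparable to the mean level spacing.

For the Anderson model, Poisson statistics is a theorem at strong disorder \cite{minami}. Wigner-Dyson statistics was recently proved in $d\ge3$ for disorder that decreases as a small power of the system size \cite{yy}. For the stages in between, Shukla \cite{shukla} argued that a Gaussian ensemble with arbitrary means and variances has the level statistics of a Brownian ensemble \cite{dyson}, also known as the Rosenzweig-Porter model. This is a diagonal matrix with Poisson levels plus a GOE ($\beta=1$) or GUE ($\beta=2$) matrix. All details of the ensemble would then enter through one number $\Lambda$, the mean square perturbation in units of the level spacing, and a finite $\Lambda$ would describe the critical point. The proposal was developed further in \cite{later}.

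The known exact results on this crossover concern special hopping matrices. For the Brownian ensemble there are integral representations of the correlation functions of each order, explicit at second order for $\beta=2$ \cite{gue,fgm} and much less so for $\beta=1$ \cite{dk}. Its spacing distribution is usually taken from small-matrix surmises \cite{lh}. Hopping of rank one has also been solved \cite{bk,rankone}. For general Gaussian variance profiles, the first virial coefficients of the form factor are known \cite{yk}. Sensitivity of the crossover to the distribution of the matrix elements was recently argued in \cite{craps}. Other recent work on general perturbations concerns energy scales well above the level spacing \cite{meso}. To our knowledge, no exact description of the level process for general hopping has been given.

We obtain one by writing the generating functional as $\E|F|^2$, with $F$ analytic in every site energy. Averaging $F$ over a site is then almost the same as making that site absorbing. This is the mechanism of Lloyd's model and of the coherent potential \cite{lloyd}, and we implement it by Lindeberg's one-site replacement. The Hoeffding-Efron-Stein decomposition \cite{hoeff} converts these averages into a series for $\E|F|^2$, which has the form of the Fock space isometry for Poisson processes \cite{lp}. The hopping matrix enters through random sampling of its sites, as in the theory of graph limits \cite{ls}.

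The model is the $N\times N$ Hamiltonian
\begin{equation}
H={\rm diag}(v_1,\dots,v_N)+\frac{W}{\rho N}.
\end{equation}
The $v_k$ are independent with a bounded density $p$. At the energy $E$ of interest we assume $\rho=p(E)>0$ and $|p(v)-\rho|\le C|v-E|^\alpha$, where we may take $0<\alpha\le1/2$. We choose the origin and unit of energy so that $E=0$ and $\rho=1$. The levels $\lambda$, in units of the mean spacing, are then the eigenvalues of $X+W$, with $X={\rm diag}(x_k)$ and $x_k=Nv_k$.

The Hermitian matrix $W$ is either fixed, or random and independent of the $v_k$. Let $k_1,k_2,\dots$ be independent uniformly chosen sites. The only restriction on $W$ is
\begin{equation}
\sup_N\ \E\left(|W_{k_1k_1}|^q+|W_{k_1k_2}|^q\right)<\infty\qquad\hbox{for every }q. \label{mom}
\end{equation}
This includes the Brownian ensembles, Gaussian ensembles with any bounded means and variances, and Anderson models with non-random hopping on arbitrary dense graphs. Define
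\begin{equation}
m={\rm p.v.}\!\int\frac{p(v)}{v}\,dv+i\pi,\qquad
T^N=W\Big(1+\frac mN W\Big)^{-1}=W-W\Big(\frac Nm+W\Big)^{-1}W .
\end{equation}
Since $\im(N/m)=-\pi N/|m|^2$, we have $\im T^N\le0$ as a matrix, and
\begin{equation}
|T^N_{kl}|\le|W_{kl}|+\frac CN\|We_k\|\,\|We_l\|. \label{Tbound}
\end{equation}
The sampled entries $T^N_{k_ik_j}$ thus have bounded moments of all orders. We assume that they converge jointly in law to an array $(T_{ij})_{i,j\ge1}$. This always holds along a subsequence, so every possible limit is covered. The numbers $\Gamma_j=-\im T_{jj}\ge0$ are the decay widths of the sampled sites.

For $A\subset[n]=\{1,\dots,n\}$ and $x\in\R^n$, let $h_A=(x_j\delta_{ij}+T_{ij})_{i,j\in A}$. Its eigenvalues lie in the closed lower half-plane. Let $\psi\ge0$ be compactly supported and piecewise Lipschitz, and put
\begin{equation}
f(z)=\frac{i}{2\pi}\int\frac{\psi(s)}{z-s}\,ds\quad(\im z<0),\qquad
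\Phi_n(x)=\sum_{A\subset[n]}(-1)^{n-|A|}\,e^{\tr f(h_A)} . \label{kernel}
\end{equation}
Here $\tr f(h)$ is the sum of $f$ over the eigenvalues of $h$, and it is zero for the empty set. The function $f$ extends continuously to the real axis away from the jumps of $\psi$. It satisfies ${\rm Re}\,f\le0$, with $2\,{\rm Re}\,f=-\psi$ on the axis.

Our main result is the following. {\it As $N\to\infty$ the levels converge in law to a simple stationary point process of unit density, and for every such $\psi$}
\begin{equation}
\E\exp\Big(-\sum_\lambda\psi(\lambda)\Big)
=e^{-\int\psi}\left[1+\sum_{n\ge1}\frac1{n!}\,\E\int_{\R^n}|\Phi_n(x)|^2\,d^nx\right]. \label{main}
\end{equation}
The real parts of the $T_{jj}$ play no role, since they can be absorbed into the $x_j$.

The left side determines the correlations of every order. It also gives the distribution of the number $\cN(I)$ of levels in an interval $I$. Taking $\psi=-\ln u$ on $[0,s]$, with $0<u\le1$, we get
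\begin{equation}
\E\,u^{\cN([0,s])}=u^s\sum_{n\ge0}\frac1{n!}\,\E\int_{\R^n}
\Bigg|\sum_{A\subset[n]}(-1)^{n-|A|}
\left[\frac{\det(h_A-s)}{\det h_A}\right]^{i\ln u/2\pi}\Bigg|^2d^nx , \label{count}
\end{equation}
with the branch fixed by eq.(\ref{kernel}). This differs from the probability of an empty interval by at most $u$. The nearest-neighbour spacing distribution $P(s)$ is the second derivative in $s$, in the sense of distributions, of its limit as $u\to0$.

We now prove eq.(\ref{main}). For any fixed Hermitian $W$, the estimates of Wegner and of Minami type \cite{wegner} read
\begin{equation}
\E\,\cN(I)\le\|p\|_\infty|I|,\qquad
{\rm Prob}\big(\cN(I)\ge k\big)\le\frac{(\pi\|p\|_\infty|I|)^k}{k!}. \label{weg}
\end{equation}
They show that the level process is tight, that any limit is simple, and that the moments of $\cN(I)$ converge along with the process. By eq.(\ref{mom}) and Markov's inequality, there is a sequence $\epsilon_N\to0$ such that $\max|W_{kl}|\le N^{\epsilon_N}$ with probability tending to one. We set $W=0$ on the opposite event, which changes no limit, and condition on $W$. The $N^{o(1)}$ factors below are uniform in $W$.

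We first treat a smoothed test function. Fix $\eta>0$, put $f_\eta(z)=f(z-i\eta)$ and $G(\zeta)=(X+W-\zeta)^{-1}$, and define
\begin{equation}
F=e^{\tr f_\eta(X+W)}=\exp\left[\frac{i}{2\pi}\int\psi(s)\tr G(s+i\eta)\,ds\right].
\end{equation}
Then $|F|^2=\exp(-\sum\varphi(\lambda))$, where $\varphi$ is the convolution of $\psi$ with the normalized Lorentzian of width $\eta$.

It is useful to let the $x_k$ range over the closed lower half-plane, including $\infty$. The variables $g_k=1/(x_k-i)$ then range over the disc $\D=\{|g-i/2|\le1/2\}$. The value $g_k=0$ deletes site $k$, and $G$ is extended by zero on deleted sites. With $g={\rm diag}(g_k)$ and $U=W+i-\zeta$ we have $G=(1+gU)^{-1}g$. This is analytic near $\D^N$, and on $\D^N$ we have $\|G\|\le1/\im\zeta$ and $|F|\le1$. Let
\begin{equation}
\T(\zeta)=W-WG(\zeta)W,\qquad\hbox{so that }\ \im\T\le0 .
\end{equation}
Mark by $^\circ$ the quantities with site $y$ deleted, and put $w(\zeta)=\zeta-\T^\circ_{yy}(\zeta)$. The Schur complement formula gives the whole dependence on that site:
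\begin{equation}
G_{yy}=\frac1{x_y-w},\qquad
\tr G=\tr G^\circ+w'(\zeta)\,G_{yy},\qquad
\T_{kl}=\T^\circ_{kl}-\T^\circ_{ky}G_{yy}\T^\circ_{yl}. \label{schur}
\end{equation}
Moreover, $\partial G_{yy}/\partial g_y=[1-(i-w)G_{yy}]^2$.

Consider the average over a single site. Let $\bar g=\E g_k\in\D$ and $\xi=i+1/\bar g$. The assumptions on $p$ give
\begin{equation}
N\bar g=m+O(N^{-\alpha}),\qquad \im\xi\le-cN,\qquad
\E|g_k|\le\frac{C\ln N}{N},\qquad \E|g_k|^2\le\frac CN .
\end{equation}
For every function $\Psi$ analytic near $\D$,
\begin{equation}
|\E\Psi(g_k)-\Psi(\bar g)|\le CN^{-1-\alpha}\sup_\D|\Psi''| . \label{one}
\end{equation}
To see this, let $r(g)=\Psi(g)-\Psi(0)-\Psi'(0)g$, so that $|r(g)|\le\frac12|g|^2\sup|\Psi''|$. As a function of $x$, $r$ is analytic in the lower half-plane and $O(|x|^{-2})$, whence $\int_\R r\,dx=0$. Therefore
\[
\E r=N^{-1}\int r\,[p(x/N)-1]\,dx=O(N^{-1-\alpha})\sup|\Psi''| .
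\]
Also $r(\bar g)=O(N^{-2})\sup|\Psi''|$, and the linear part of $\Psi$ contributes no error. This proves eq.(\ref{one}).

To use eq.(\ref{one}) we need a bound on $\T$. Call a configuration {\it mixed} if each $g_k$ is either random, with its original law, or equal to $\bar g$, apart from a bounded number of exceptional sites with arbitrary fixed values in $\D$. We claim that for each mixed configuration and each compact set $\mathcal K$ in the upper half-plane,
\begin{equation}
\max_{k,l}\ \sup_{\zeta\in\mathcal K}\big(|\T_{kl}|+|\partial_\zeta\T_{kl}|\big)\le N^{o(1)}
\quad\hbox{with probability at least }1-N^{-10}, \label{apriori}
\end{equation}
uniformly over the configurations.

If all $g_k=\bar g$, the argument for eq.(\ref{Tbound}) gives $|\T_{kl}(\zeta)|\le B-1$ for all $\im\zeta>0$, with $B=C(1+\max|W_{kl}|^2)$. Take $\zeta=iL$ with $L=B^4\ln^2N$, and write $\T=W(1+dW)^{-1}$, where $d$ is diagonal with entries $d_k=1/(x_k-\zeta)$. A change of $d_y$ by $\delta$ changes $\T_{kl}$ by
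\begin{equation}
-\frac{\delta\,\T_{ky}\T_{yl}}{1+\delta\,\T_{yy}} . \label{rank}
\end{equation}
Switch the sites one at a time from $\bar g$ to their actual values, and stop if some $|\T_{kl}|$ exceeds $B$. Always $|\delta|\le2/L$. For a random site $\E|\delta|^2\le C/(NL)$. For such a site eq.(\ref{one}) also gives $|\E\delta|\le CLN^{-1-\alpha}$, because $|\partial^2d_y/\partial g_y^2|\le16L$.

Up to the stopping time, the increment (\ref{rank}) equals $-\delta\,\T_{ky}\T_{yl}+O(B^3|\delta|^2)$. The exceptional sites and the conditional means of the random increments thus contribute in total $O(B^3/L+B^2LN^{-\alpha})=o(1)$. What remains is a martingale with steps at most $b=CB^2/L$ and total conditional variance at most $V=CB^4/L$. By Freedman's inequality \cite{freedman}, a real martingale with these bounds ever exceeds $a$ in modulus with probability at most $2\exp[-a^2/(2V+2ab)]$. Apply this with $a=1/4$ to the real and imaginary parts of all $N^2$ entries. Outside an event of probability $4N^2e^{-c\ln^2N}$ the process is never stopped, so $|\T_{kl}(iL)|\le B$.

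For any vector $e$, the function $\phi(\zeta)=-e^*\T(\zeta)e$ maps the upper half-plane into its closure. The Schwarz-Pick lemma therefore gives $|\phi(\zeta)|\le CL|\phi(iL)|$ on compact sets. Polarization and Cauchy's estimate complete the proof of eq.(\ref{apriori}).

The conditional averages of $F$ can now be computed. Let $\Psi$ be $F$, or an entry $\T_{kl}(\zeta)$ with $\zeta\in\mathcal K$, regarded as a function of one variable $g_y$. By eq.(\ref{schur}), $\Psi'$ and $\Psi''$ are bounded on $\D$ by a fixed polynomial in the left side of eq.(\ref{apriori}), taken with $y$ deleted. They are therefore $N^{o(1)}$ outside an event of probability $N^{-10}$, and on that event we use $|\Psi|\le N^2$. Applying eq.(\ref{one}) to one site after another, we conclude that {\it replacing all the random $g_k$ of a mixed configuration by $\bar g$ changes $\E\Psi$ by at most $N^{-\alpha+o(1)}$.}

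Let $A$ be a set of sites of bounded size. Denote by $G^A$ and $\T^A$ the quantities with $A$ deleted and $\bar g$ on all other sites. Uniformly on compact sets of $\zeta$,
\begin{equation}
\T^A_{kl}(\zeta)=T^N_{kl}+O(N^{-\alpha+o(1)}),\qquad
\tr G^A(\zeta)=m+O(N^{-\alpha+o(1)}). \label{bath}
\end{equation}
For the first relation, $(\xi-\zeta+W)^{-1}$ and $(N/m+W)^{-1}$ differ by $O(N^{-1-\alpha})$ in norm, and $\|We_k\|^2\le N^{1+o(1)}$. Deleting $A$ then changes the entries by $N^{-1+o(1)}$, by eq.(\ref{rank}) with $\delta=O(1/N)$. For the second, an eigenvalue $\mu$ of $W$ restricted to the complement of $A$ contributes $(\xi-\zeta)^{-1}+O(|\mu|/N^2)$, and $\sum|\mu|\le N^{3/2+o(1)}$.

Cauchy's estimate shows that $\partial_\zeta\T^A_{kl}$ is also $O(N^{-\alpha+o(1)})$. Restoring the sites of $A$ adds
\[
\tr\big[(1-\partial_\zeta\T^A_{AA})(X_{AA}+\T^A_{AA}-\zeta)^{-1}\big]
\]
to $\tr G^A$, and the inverse here has norm at most $1/\eta$ on the line $\im\zeta=\eta$. Hence, uniformly in the site energies $x_A$,
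\begin{equation}
\E[F\,|\,x_A]=c_\psi\,e^{\tr f_\eta(X_{AA}+T^N_{AA})}+O(N^{-\alpha+o(1)}),\qquad
c_\psi=\exp\Big(\frac{im}{2\pi}\int\psi\Big). \label{cond}
\end{equation}
Note that $|c_\psi|^2=e^{-\int\psi}$.

To pass from these averages to $\E|F|^2$, write
\begin{equation}
F=\sum_SF^S,\qquad F^S=\sum_{A\subset S}(-1)^{|S|-|A|}\,\E[F\,|\,x_A],
\end{equation}
where $S$ runs over all sets of sites. The term $F^S$ depends only on $x_S$, and its average $\E_y$ over any one $x_y$ with $y\in S$ vanishes. Thus $\E|F|^2=\sum_S\E|F^S|^2$ and $F-\E_yF=\sum_{S\ni y}F^S$. The terms of the last sum remain orthogonal when $x_y$ is held fixed. We need two consequences: large sets $S$ and large energies $x_y$ are both negligible.

For large sets, we use $|e^a-e^b|\le|a-b|$ for ${\rm Re}\,a,{\rm Re}\,b\le0$. With eq.(\ref{schur}) and $\zeta=s+i\eta$, this gives
\[
|F-F^\circ|\le\frac1{2\pi}\int\psi(s)\,\frac{|w'(\zeta)|}{|x_y-w(\zeta)|}\,ds .
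\]
The Schwarz-Pick lemma gives $|w'|\le\im w/\eta$, so that
\[
\E_y\left|\frac{w'}{x_y-w}\right|^2\le\frac{\pi\|p\|_\infty\im w}{N\eta^2}.
\]
By the replacement rule and eq.(\ref{bath}), $\E\im w=\eta-\im T^N_{yy}+o(1)$. Now $\sum_S|S|\,\E|F^S|^2=\sum_y\E|F-\E_yF|^2\le\sum_y\E|F-F^\circ|^2$. The Cauchy-Schwarz inequality and an average over $W$ yield
\begin{equation}
\limsup_N\sum_S|S|\,\E|F^S|^2\le C_*=\frac{\|p\|_\infty\,(\eta+\E\Gamma_1)}{4\pi\eta^2}\Big(\int\psi\Big)^2 . \label{es}
\end{equation}

For large energies, the bound on $\Psi'$ gives $|F-\E_yF|\le N^{o(1)}(|g_y|+\E|g_y|)$ outside an event of probability $N^{-10}$. Consequently, for $R=N^\theta$ with $0<\theta<1$,
\begin{equation}
\sum_S\E\big[|F^S|^2;\ \max_{y\in S}|x_y|>R\big]
\le\sum_y\E\big[|F-\E_yF|^2;\ |x_y|>R\big]\le N^{-\theta+o(1)} . \label{far}
\end{equation}

One more bound allows the limit to be taken term by term. Let $\Phi^\eta_n(x;\tau)$ be the kernel (\ref{kernel}) with $f_\eta$ in place of $f$ and any $n\times n$ matrix $\tau$ with $\im\tau\le0$ in place of $T$. Then, for $\im x_j\le0$,
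\begin{equation}
|\Phi^\eta_n(x;\tau)|\le C(1+\|\tau\|)^C\prod_{j=1}^n|x_j-i|^{-1}, \label{dom}
\end{equation}
with $C$ depending on $n,\psi,\eta$. Indeed, $\Phi_n^\eta$ is the mixed difference of $e^{\tr f_\eta}$ between the values $g_j$ and $0$ of each variable. It is therefore at most $\prod|g_j|$ times the supremum of the mixed derivative on $\D^n$. For this $n\times n$ problem, $\partial G/\partial g_j=(1-GU)e_je_j^*(1-UG)$ with $U=\tau+i-\zeta$. By iteration, all derivatives of $G$ are bounded by polynomials in $\|\tau\|$ and $1/\eta$, which proves eq.(\ref{dom}).

Now fix $n\ge1$ and take $\theta=\alpha/2n$. By eq.(\ref{far}), in the terms with $|S|=n$ we may restrict to $|x_y|\le N^\theta$ for $y\in S$. There the joint density is $N^{-n}(1+o(1))$. By eq.(\ref{cond}), $F^S=c_\psi\Phi_n^\eta(x_S;T^N_{SS})+O(N^{-\alpha+o(1)})$, and the total error is $N^{n\theta-\alpha+o(1)}\to0$. The sum over $S$ with weight $N^{-n}$ is $1/n!$ times an average over distinct sampled sites. By eq.(\ref{dom}), the restriction on $x$ can be removed again, and $\int|\Phi_n^\eta|^2d^nx$ is a continuous, polynomially bounded function of $\tau$. Since the sampled matrices converge in law with bounded moments,
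\[
\sum_{|S|=n}\E|F^S|^2\to\frac{e^{-\int\psi}}{n!}\,\E\int|\Phi_n^\eta(x;T)|^2d^nx .
\]
The term $S=\emptyset$ tends to $|c_\psi|^2$, and eq.(\ref{es}) controls the remaining terms. We obtain
\begin{equation}
\lim_N\E|F|^2=e^{-\int\psi}\,\|\Phi^\eta\|^2,\qquad
\|\Phi\|^2\equiv\sum_{n\ge0}\frac1{n!}\,\E\int|\Phi_n|^2d^nx , \label{smooth}
\end{equation}
where $\Phi_0^\eta=1$. The terms with $n>n_0$ contribute at most $C_*/n_0$ to this limit.

It remains to remove the smoothing, so we write $F=F_\eta$. The constant $c_\psi$ does not depend on $\eta$, and the same argument applied to $F_\eta-F_{\eta'}$ gives
\[
\lim_N\E|F_\eta-F_{\eta'}|^2=e^{-\int\psi}\,\|\Phi^\eta-\Phi^{\eta'}\|^2 .
\]
On the other hand, $|F_\eta|\le1$ and eq.(\ref{weg}) imply
\[
\E|F_\eta-F_{\eta'}|^2\le2\|p\|_\infty\|f_\eta-f_{\eta'}\|_{L^1(\R)}
\]
for all $N$ and all $\eta,\eta'\ge0$. The right side tends to zero with $\eta$ and $\eta'$, because $f$ has only logarithmic singularities and $f_\eta-f=O(\eta/x^2)$ at infinity. So $\Phi^\eta$ is a Cauchy family for the norm (\ref{smooth}). It converges pointwise to $\Phi$ unless a jump point $s$ of $\psi$ satisfies $\det(h_A-s)=0$ for some $A$, and this excludes only a null set of $x$. Hence $\|\Phi^\eta\|\to\|\Phi\|$, and the Laplace functional converges to the right side of eq.(\ref{main}). Together with tightness, this proves convergence of the process. The limit is stationary because a translation of $\psi$ is absorbed by a translation of $x$.

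The density and the two-level correlation follow by expansion. Let $Z=\sum\varphi(\lambda)$ in the limit process. The first bound in eq.(\ref{weg}) controls the tails of $\varphi$, so eq.(\ref{smooth}) equals $\E e^{-Z}$. Replace $\psi$ by $\epsilon\psi$. For $n\ge1$,
\[
\Phi_n^\eta/\epsilon\to L_n=\sum_{A\subset[n]}(-1)^{n-|A|}\tr f_\eta(h_A)\qquad(\epsilon\to0).
\]
The bound (\ref{dom}) acquires a factor $\epsilon$ and $C_*$ a factor $\epsilon^2$, so this limit may be taken inside the series. Thus
\[
\E e^{-\epsilon Z}=e^{-\epsilon\int\psi}\Big[1+\epsilon^2\sum_{n\ge1}\frac1{n!}\E\int|L_n|^2d^nx+o(\epsilon^2)\Big].
\]
This shows that $\E Z=\int\psi$, so the density is one, which completes the proof of the main result. It also shows that $\Var Z$ is twice the sum in the bracket.

To evaluate that sum, use $f_\eta(z)=-(2\pi)^{-1}\int_0^\infty\hat\varphi(t)e^{-itz}dt$, where $\hat\varphi(t)=\int\varphi(s)e^{ist}ds$. Expand $\tr e^{-ith_A}$ in powers of the off-diagonal part of $h_A$. This gives a sum over closed walks $\omega=(j_1,\dots,j_q)$, with cyclically consecutive sites distinct and weight $T_\omega=T_{j_1j_2}\cdots T_{j_qj_1}$. The alternating sum over $A$ keeps exactly the walks that visit every $j\in[n]$, say $\nu_j\ge1$ times. Let $t_j$ be the total time spent at $j$, and let $t=\sum t_j$. Symmetrizing over the starting point produces a factor $t/q$, and the $\nu_j$ stays at $j$ have volume $t_j^{\nu_j-1}/(\nu_j-1)!$. Therefore
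\begin{equation}
L_n=-\frac1{2\pi}\int_{\R_+^n}\hat\varphi(t)\,a_n\,e^{-i\sum_j(x_j+T_{jj})t_j}\,dt_1\cdots dt_n,\qquad
a_n=t\sum_\omega\frac{(-i)^q}{q}\,T_\omega\prod_{j=1}^n\frac{t_j^{\nu_j-1}}{(\nu_j-1)!} \label{walk}
\end{equation}
for $n\ge2$, and the same formula holds with $a_1=1$.

For fixed $T$, $a_n$ grows at most exponentially in $t$, so eq.(\ref{walk}) is valid when all $\im x_j$ are sufficiently negative. By eq.(\ref{dom}), $L_n$ belongs to the Hardy space $H^2$ of the product of lower half-planes. The Paley-Wiener theorem then allows us to apply Plancherel's formula on the real axes. The result is
\begin{equation}
\Var Z=\frac1\pi\int_0^\infty|\hat\varphi(t)|^2K(t)\,dt, \label{var}
\end{equation}
with the form factor
\begin{equation}
K(t)=\sum_{n\ge1}\frac{(2\pi)^{n-1}}{n!}\,\E\int_{t_1+\dots+t_n=t}|a_n|^2\,e^{-2\sum_j\Gamma_jt_j}\,dt_1\cdots dt_{n-1}. \label{K}
\end{equation}
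Equation (\ref{var}) also holds for $\varphi=\psi$. Indeed, $Z$ is a Lorentzian average of translates of $\sum\psi(\lambda)$, so it converges in mean square as $\eta\to0$, while the right side converges monotonically. Thus $K-1$ is the Fourier transform of $R_2-1$, where $R_2$ is the two-level correlation function. A grouping of orbits by the bonds they visit was used for star graphs in \cite{bk}, and the grouping by the number of levels involved underlies the virial expansion \cite{yk}.

We next study short times, for two classes of hopping. In class (a), the $|W_{kl}|$ are uniformly bounded. In class (b), the $W_{kl}$ with $k\le l$ are independent and centred, with $\E|W_{kl}|^{2j}\le(B_0^{\,j}j!)^2$ for all $j$. Class (b) contains the centred Gaussian ensembles with bounded variances $S_{kl}=\E|W_{kl}|^2$.

For class (b) the array $T$ is easy to identify. Write
\[
T^N=W-\frac mNW^2+\frac{m^2}{N^2}\,W\Big(1+\frac mNW\Big)^{-1}W^2 .
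\]
The inverse has norm at most $|m|/\pi$, while $\E\|We_k\|^2\le CN$ and $\E\|W^2e_l\|^2\le CN^2$. So the entries of the last term tend to zero in probability. By independence, $(W^2)_{kl}/N-\delta_{kl}\sigma_k$ has mean square $O(1/N)$, where $\sigma_k=N^{-1}\sum_lS_{kl}$. Hence {\it in class (b) the off-diagonal $T_{ij}$ are the limits in law of $W_{k_ik_j}$, and the widths $\Gamma_j$ are the limits of $\pi\sigma_{k_j}$}, jointly. The Brownian ensemble is the case of GOE or GUE entries with $\E|T_{ij}|^2=\Lambda$ and $\Gamma_j=\pi\Lambda$. We denote its form factor by $K_{\beta,\Lambda}$.

In both classes the $\Gamma_j$ are bounded, and for some constant $M$
\begin{equation}
(\E|T_\omega|^2)^{1/2}\le M^q\prod_j\nu_j! . \label{path}
\end{equation}
In class (a) this follows from eq.(\ref{Tbound}). In class (b), independence gives the bound $B_0^q\prod_eq_e!$, where $q_e$ counts the passages along the edge $e$. Let $q_{ij}$ count the steps from $i$ to $j$. Then $(q_{ij}+q_{ji})!\le2^{q_{ij}+q_{ji}}q_{ij}!\,q_{ji}!$ and $\prod_jq_{ij}!\le\nu_i!$, so $M=2B_0$ will do.

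There are at most $q!/\prod\nu_j!$ walks with given $\nu_j$. Minkowski's inequality and the multinomial theorem then give, for $n\ge2$ and $Mt<1$,
\begin{equation}
(\E|a_n|^2)^{1/2}\le t\sum_{q\ge n}\frac{(q-1)!\,M^qt^{q-n}}{(q-n)!}=\frac{(n-1)!\,tM^n}{(1-Mt)^n}.
\end{equation}
The $n$th term of eq.(\ref{K}) is thus at most $(2\pi)^{n-1}t^{n+1}M^{2n}(1-Mt)^{-2n}/n$. The estimate was made term by term, so $K$ is an absolutely convergent power series near $t=0$. For two sites,
\begin{equation}
a_2=t\sum_{r\ge1}\frac{(-T_{12}T_{21})^r\,(t_1t_2)^{r-1}}{r!\,(r-1)!}, \label{a2}
\end{equation}
and we arrive at
\begin{equation}
K(t)=\E e^{-2\Gamma_1t}+\pi\,\E|T_{12}T_{21}|^2\,t^3+O(t^4). \label{short}
\end{equation}

As a check, take hopping $\kappa$ on the complete graph. Then $T_{ij}=\kappa/(1+m\kappa)-\kappa\delta_{ij}$. For $m=i\pi$ and $\kappa\to\infty$, the terms displayed in eq.(\ref{short}) become $1-4\tilde t+8\tilde t^{\,2}-\frac83\tilde t^{\,3}$ through third order in $\tilde t=t/2\pi$. This is the known expansion for star graphs and rank-one perturbations \cite{bk,rankone}.

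The level compressibility $\chi=\lim_{s\to\infty}\Var\cN([0,s])/s$ can be read off at once. By eq.(\ref{var}),
\[
\Var\cN([0,s])=\frac4\pi\int_0^\infty\sin^2(st/2)\,K(t)\,\frac{dt}{t^2}.
\]
Averaging this over $0<s<1$ shows that $K/t^2$ is integrable away from the origin. It follows that $\chi=K(0^+)=1$ throughout both classes. This agrees with the result of \cite{fgm} for the unitary Brownian ensemble, and it rules out the fractional value proposed for Brownian ensembles in \cite{shukla}.

We can now decide when off-diagonal Gaussian disorder reduces to a single parameter. Let $W$ be Gaussian and in class (b), with real entries for $\beta=1$ and complex entries for $\beta=2$. {\it The form factor equals $K_{\beta,\Lambda}$ near $t=0$ if and only if}
\begin{equation}
\frac1{N^2}\sum_{k\ne l}(S_{kl}-\Lambda)^2\to0
\qquad\hbox{\it and, for }\beta=2,\qquad
\frac1{N^2}\sum_{k\ne l}|\E W_{kl}^2|^2\to0 . \label{iff}
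\end{equation}
{\it In that case the entire level process is that of the Brownian ensemble.}

If eq.(\ref{iff}) holds, then $\Gamma_j=\pi\Lambda$ and the off-diagonal $T_{ij}$ are GOE or GUE entries, so the two processes coincide by eq.(\ref{main}). Conversely, suppose the form factors agree. The coefficients of $t$ and $t^2$ in eq.(\ref{short}) give $\E\Gamma_1=\pi\Lambda$ and $\E\Gamma_1^2=\pi^2\Lambda^2$. So $\Gamma_1=\pi\Lambda$ almost surely, and the average of $S_{kl}$ tends to $\Lambda$. The coefficient of $t^3$ then gives $\E|T_{12}|^4=(1+2/\beta)\Lambda^2$. For a centred Gaussian entry, $\E|W_{kl}|^4=2S_{kl}^2+|\E W_{kl}^2|^2$, which is $3S_{kl}^2$ in the real case. Averaging over $k,l$ and subtracting the square of the mean gives eq.(\ref{iff}).

A periodic band matrix is a simple example. Let the band cover a fraction $b<1$ of each row, with GOE or GUE entries of variance $\Lambda/b$ inside it. Every site has the same width as in the Brownian ensemble, yet
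\[
K(t)-K_{\beta,\Lambda}(t)=\pi(1+2/\beta)\,\Lambda^2\,(b^{-1}-1)\,t^3+O(t^4).
\]
No other choice of the parameter repairs this, because the linear term fixes it.

Adding finitely many parameters does not help either. Let the off-diagonal entries in class (b) have a common law, independent of $N$, which is symmetric for $\beta=1$ and rotation invariant for $\beta=2$. {\it For each $\beta$, the form factor near $t=0$ determines this law.}

To prove this, put $\mu_j=\E|W_{12}|^{2j}$. The linear term of $K$ gives $\mu_1$, and all widths equal $\pi\mu_1$. In the series for $e^{2\pi\mu_1t}K(t)$, a pair of walks on $n$ sites, of lengths $q$ and $q'$, contributes at order $t^{q+q'-n+1}$. Its average either vanishes or equals $\prod_e\mu_{j_e}$, where $2j_e$ counts the passages of the two walks along the edge $e$. The walks connect all $n$ sites, so they use at least $n-1$ edges. If $\mu_j$ occurs, then $q+q'\ge2j+2(n-2)$, and the order is at least $2j+n-3$.

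For $j\ge2$, the coefficient of $t^{2j-1}$ is therefore $c_j\mu_j$ plus a universal polynomial in $\mu_1,\dots,\mu_{j-1}$, and only $n=2$ contributes to $c_j$. By eq.(\ref{a2}), all the contributions to $c_j$ have the sign $(-1)^j$, so $c_j\ne0$. The moments are thus recovered recursively. The growth condition of class (b) makes the moment problem determinate, which proves the statement.

The same freedom is present among Gaussian ensembles. Draw the variances $S_{kl}$ independently from any law of bounded support, and keep them fixed. For almost every draw, the law of large numbers shows that the off-diagonal $T_{ij}$ are independent Gaussian scale mixtures, with $\mu_j=(2j-1)!!\,\E S^j$ for $\beta=1$ and $\mu_j=j!\,\E S^j$ for $\beta=2$. Different laws of the variances therefore give different two-level correlation functions.

In summary, eq.(\ref{main}) gives the level statistics of all orders for every hopping matrix that satisfies eq.(\ref{mom}), with eqs.(\ref{count}) and (\ref{K}) as the counting statistics and the form factor. What governs the crossover is the law of the sampled array $T$. For centred Gaussian hopping, the single-parameter description of \cite{shukla} is exact precisely under condition (\ref{iff}), and in general the two-level function alone carries infinitely many parameters. Our formulas are series, and we have not summed them in closed form. They do not cover a lattice of fixed coordination number at its mobility edge, where the hopping is much larger than the level spacing and eq.(\ref{mom}) fails. They do show that a Brownian ensemble at finite $\Lambda$, having $\chi=1$, cannot describe any critical point with fractional compressibility.

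\end{document}
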